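\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{\emph{et al.}}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Drawing Almost All Planar Graphs with\\ Linearly Many Collinear Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
How many vertices of an $n$-vertex planar graph can lie on one line in a planar straight-line drawing? In the worst case the answer is $O(n^{0.986})$, and the known linear lower bounds rely on restrictions on the treewidth or on the degree. We prove that the worst case is exceptional: With probability tending to one, a random planar graph has a planar straight-line drawing with $\Omega(n)$ collinear vertices, and so does a random triangulation. The reason is that separating cycles of length three and four are the only obstacle. Namely, if a plane graph has no such cycle, then its vertices can be partitioned into a constant number of collinear sets, whatever its degree and its treewidth. This covers all $5$-connected planar graphs and all planar graphs of girth at least five. For these graphs, and for almost all planar graphs, we derive linear bounds for column planarity and for partial simultaneous embeddings, and an $\Omega(\sqrt n)$ bound for untangling.
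\end{abstract}

\section{Introduction}

A set $S$ of vertices of a planar graph $G$ is \emph{collinear} if some planar straight-line drawing of $G$ places all of $S$ on a line. It is \emph{free} if it has an ordering $v_1,\dots,v_m$ such that, for any points $p_1,\dots,p_m$ with increasing $x$-coordinates, some planar straight-line drawing of $G$ places each $v_i$ at $p_i$. The study of the size of these sets was started by Ravsky and Verbitsky~\cite{rv}. Da Lozzo \etal~\cite{ddfmr} characterized collinear sets by means of curves in a drawing of $G$, and Dujmovi\'c \etal~\cite{dfgmr} proved that collinear sets and free sets coincide. We refer to~\cite{survey} for a survey.

Every $n$-vertex planar graph has a free set of size $\Omega(\sqrt n)$~\cite{bose,utility}, while some have no free set larger than $O(n^{0.986})$~\cite{rv}. This led Ravsky and Verbitsky to ask which planar graphs have free sets of linear size. Such sets exist in outerplanar graphs~\cite{goaoc}, in planar graphs of treewidth at most two~\cite{rv} or three~\cite{ddfmr}, and in triconnected cubic planar graphs~\cite{ddfmr}. Further, planar graphs of treewidth $t$ have free sets of size $\Omega(t^2)$~\cite{ddfmr}.

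The most general tool so far is due to Dujmovi\'c and Morin~\cite{dm}: A triangulation of maximum degree $\Delta$ whose dual has a cycle of length $\ell$ has a free set of size $\Omega(\ell/\Delta^4)$. This gives $\Omega(n^{0.8}/\Delta^4)$ for all planar graphs. It also gives $\Omega(n/\Delta^4)$ for $4$-connected triangulations, whose duals have cycles of linear length~\cite{gm}. However, it yields a linear bound only if the degree is bounded, whereas the maximum degree of a typical planar graph is $\Theta(\log n)$~\cite{mr}.

Call a cycle \emph{short} if its length is three or four. Our results are the following, where $c$ is an absolute constant:
\begin{enumerate}
\item an independent set $S$ of a plane graph is free, provided that every cycle with vertices of $S$ on both sides has at least four vertices not in $S$;
\item the vertex set of a plane graph with no separating short cycle can be partitioned into $c$ free sets;
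\item if every short cycle of an $n$-vertex plane graph has at most $k$ vertices on one of its sides, then the graph has a free set of size at least $\frac{n}{c(2k+1)}$; and
\item almost all $n$-vertex planar graphs, and almost all $n$-vertex triangulations, have a free set of size $\Omega(n)$.
\end{enumerate}

The first result concerns a \emph{prescribed} set of vertices. Deciding whether such a set is collinear is NP-complete~\cite{mrr}, and Demel~\cite{demel} investigated whether large pairwise distances are a sufficient condition. Our criterion shows that distance three is enough in $5$-connected planar graphs. The number four in the criterion is the best possible.

The second result gives, to our knowledge, the first linear bounds for $5$-connected planar graphs and for planar graphs of girth at least five. It also finds a constant fraction of \emph{any} given vertex set that is free. Up to constant factors, it contains the theorem of~\cite{ddfmr} on cubic graphs, while the theorem of~\cite{ddfmr} on large treewidth follows from a version of the third result.

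The fourth result is our main one. It answers the question of Ravsky and Verbitsky for all but a vanishing fraction of the labeled planar graphs. We stress that we do not improve the worst-case bounds, and that our constants are far from optimal.

Free sets are the main tool for several other problems: untangling~\cite{pt,bose}, universal point subsets~\cite{angelini}, column planarity, and partial simultaneous geometric embeddings~\cite{evans,utility}. For example, we obtain that almost every planar graph can be untangled, starting from any drawing, while $\Omega(\sqrt n)$ vertices stay fixed. This exceeds the $O(n^{0.4948})$ upper bound that holds in the worst case~\cite{ctu}.

\section{Preliminaries}

Graphs are finite and simple. A \emph{plane graph} is a planar graph, not necessarily connected, with a fixed planar drawing in which the edges are polygonal curves. Each edge includes its end-vertices. A \emph{triangulation} is a maximal planar graph.

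The \emph{sides} of a cycle $C$ in a plane graph are the two open regions into which $C$ divides the plane. The cycle \emph{separates} two vertices if they lie on different sides; in particular, neither lies on $C$. It \emph{separates a set} if it separates two vertices of that set, and it is \emph{separating} if it separates the vertex set. A set of vertices is \emph{cohesive} if no short cycle separates it.

A simple closed curve is \emph{good} for a plane graph if it meets some face and has at most one point in common with each edge. All the geometry we need is contained in the next statement, which combines results of~\cite{ddfmr,dfgmr,bose}; see~\cite[Theorem~1]{survey}.

\begin{theorem}[\cite{ddfmr,dfgmr,bose}]\label{th:curve}
If a good curve for a plane graph $G$ passes through all the vertices of a set $S$, then $S$ is a free set of the planar graph $G$.
\end{theorem}

Subsets of free sets are free, and so are single vertices. We also use the following consequence of Thomassen's theorem on Tutte paths.

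\begin{theorem}[\cite{thomassen}]\label{th:thomassen}
Let $M$ be a biconnected plane graph, let $x$ and $e$ be a vertex and an edge incident to the same face, and let $y\neq x$ be any vertex. Then $M$ has a path $P$ from $x$ to $y$ through $e$ such that each component of $M-V(P)$ has at most three neighbors in $P$.
\end{theorem}

\section{From a Topological to a Connectivity Problem}

This section shows that a good curve through a set of vertices exists as soon as there is no narrow passage between any two of them.

\begin{theorem}\label{th:criterion}
Let $S$ be an independent set of a plane graph $G$. If every cycle that separates $S$ has at least four vertices not in $S$, then $S$ is free.
\end{theorem}

We will construct an auxiliary plane graph all of whose cycles are good curves for $G$, and then apply the next lemma to it. The lemma is a variant of Tutte's theorem on Hamiltonian cycles~\cite{tutte56} and is essentially due to Harant and Senitsch~\cite{hs}; we include a proof.

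\begin{lemma}\label{le:cycle}
Let $M$ be a biconnected planar graph and let $S\subseteq V(M)$. Suppose that, for every set $A$ of at most three vertices, $S\setminus A$ is contained in one component of $M-A$. Then $M$ has a cycle through all the vertices of $S$.
\end{lemma}

\begin{proof}
We use induction on $|V(M)|$. If $M$ has three vertices, it is a cycle. Otherwise, embed $M$ and choose an edge $xy$ and an edge $e$ as follows. If some face has length at least four, let $xy$ and $e$ be vertex-disjoint edges on its boundary. If not, then $M$ is a triangulation; take a face $(x,p,q)$, let $e=pq$, and let $y$ be a neighbor of $x$ other than $p$ and $q$. Adding $xy$ to the path given by Theorem~\ref{th:thomassen}, we get a cycle $D$ with at least four vertices such that each component of $M-V(D)$ has at most three neighbors in $D$.

Assume that $D$ misses a vertex of $S$. Let $K$ be the component of $M-V(D)$ containing it, and let $A$ be the set of neighbors of $K$ in $D$. Then $2\leq |A|\leq 3$, and the hypothesis gives $S\subseteq V(K)\cup A$. Let $M'$ consist of $K$, the edges between $K$ and $A$, and a complete graph on $A$. The edges of this complete graph can be represented by internally disjoint subpaths of $D$. Hence $M$ contains a subdivision of $M'$, and $M'$ is planar. Also, $M'$ has fewer vertices than $M$, because $D$ has a vertex not in $A$.

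A path of $M$ with both ends in $M'$ can be shortcut to a path of $M'$ that uses a subset of its vertices. Therefore $M'$ is biconnected and satisfies the hypothesis. By induction it has a cycle through $S$, which corresponds to a cycle through $S$ in the subdivision contained in $M$.
\end{proof}

Now let $G$ and $S$ be as in Theorem~\ref{th:criterion}; we may assume that $|S|\geq 2$. Choose an interior point on each edge with no end-vertex in $S$. These points and the vertices of $S$ are called \emph{gates}. Since $S$ is independent, \emph{every edge contains exactly one gate}. Along a cycle $C$, two edges share their gate exactly when they meet at a vertex of $S$. So the number of gates on $C$ is $|V(C)\setminus S|$, and every cycle that separates $S$ contains at least four gates.

\begin{lemma}\label{le:four}
Any two vertices $s,t\in S$ are joined by four internally disjoint simple polygonal curves that meet $G$ only at gates.
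\end{lemma}

\begin{proof}
Let $N$ be the bipartite graph that has one node for each gate and four nodes for each face of $G$, in which a gate is adjacent to all the nodes of the faces having that gate on their boundary. We claim that the removal of at most three nodes other than $s$ and $t$ does not disconnect $s$ from $t$ in $N$.

Let $Z$ be the set of removed gates, and let $G_Z$ be the subgraph of $G$ formed by the edges whose gate is in $Z$. Neither $s$ nor $t$ belongs to $G_Z$. A cycle of $G_Z$ contains at most three gates, hence it does not separate $s$ and $t$. It follows that $s$ and $t$ lie in the same face of $G_Z$. Join them by a polygonal curve in that face which avoids the other vertices of $G$ and crosses the edges of $G$ finitely many times. This curve visits a sequence of faces of $G$. Whenever it crosses an edge, the gate of that edge is not in $Z$ and is on the boundary of the faces visited before and after the crossing. As each face has a node that was not removed, we obtain a walk from $s$ to $t$ in the remainder of $N$. This proves the claim.

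By Menger's theorem, $N$ has four internally disjoint paths from $s$ to $t$. Draw each of them as a curve directed from $s$ to $t$, joining consecutive gates by a simple polygonal arc inside the face between them. Each gate other than $s$ and $t$ is used at most once in total. Choose the arcs in general position, so that inside the faces they meet only at finitely many proper crossings, each involving two arcs.

In a small disk around each crossing, reconnect the incoming part of either arc to the outgoing part of the other one, so that the two become disjoint in the disk. What results is a set of four internally disjoint simple curves from $s$ to $t$, possibly together with some closed curves, which we discard.
\end{proof}

For each pair $s,t\in S$, let $M_{st}$ be the union of the four curves in Lemma~\ref{le:four}, and let $M$ be the union of all the sets $M_{st}$. As a finite union of segments, $M$ can be regarded as a simple plane graph whose vertex set includes $S$ and in which every $M_{st}$ is a subgraph.

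The removal of at most three vertices from $M$ leaves the remaining vertices of $S$ in one component, by Lemma~\ref{le:four}. Moreover, after the removal of a single vertex, each $M_{st}$ is still connected and still contains a vertex of $S$. Hence $M$ is biconnected. By Lemma~\ref{le:cycle}, it has a cycle $\lambda$ through $S$.

The simple closed curve $\lambda$ meets $G$ only at gates. Since each edge of $G$ contains one gate, $\lambda$ is good, and $S$ is free by Theorem~\ref{th:curve}. Theorem~\ref{th:criterion} follows.

\begin{corollary}\label{co:prescribed}
The following sets are free:
\begin{enumerate}
\item[(a)] every set of vertices at pairwise distance at least three in a $5$-connected planar graph or in a planar graph of girth at least five; and
\item[(b)] every independent set in a planar graph of girth at least seven.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), a separating cycle has length at least five. This suffices if the cycle has at most one vertex in the set. Otherwise, the vertices in the set divide the cycle into at least two paths, each with at least two internal vertices. In (b), every cycle has at least $\lceil 7/2\rceil=4$ vertices not in the set.
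\end{proof}

Theorem~\ref{th:criterion} becomes false if four is replaced by three. Take a triangulation $T$ whose dual is not Hamiltonian~\cite{tutte46}, insert a vertex of degree three into each face, and let $S$ be the set of inserted vertices. A cycle with at most two vertices not in $S$ bounds a face or the union of two adjacent faces, hence it is not separating. However, a line through $S$ would meet all the faces of $T$, and after a small perturbation it would define a Hamiltonian cycle in the dual of $T$.

\section{Planar Graphs with no Separating Short Cycles}

Our next goal is the following theorem. Throughout the paper, $c=14215$.

\begin{theorem}\label{th:partition}
Every cohesive set $U$ of a plane graph $G$ can be partitioned into at most $c$ free sets.
\end{theorem}

If the degree is unbounded, the vertices cannot be partitioned into few sets with pairwise distances at least three. We instead exclude just the cycles of length five and six that violate the hypothesis of Theorem~\ref{th:criterion}. Similar cycles were avoided by Alahmadi \etal~\cite{aat} in order to count Hamiltonian cycles in $5$-connected triangulations.

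Given a total order $<$ of $V(G)$, let $R(u)$ be the set of vertices $v\neq u$ for which there is a path from $u$ to $v$ of length at most three whose smallest vertex is $v$. Van den Heuvel \etal~\cite{wcol} proved that the weak $r$-coloring number of a planar graph is at most $\binom{r+2}{2}(2r+1)$. For $r=3$ this says that $<$ can be chosen so that $|R(u)|\leq 69$ for every vertex $u$. Fix such an order.

Any two vertices $x$ and $z$ of $G$ have at most three common neighbors in $U$. Indeed, if $u_1,u_2,u_3,u_4\in U$ were common neighbors, in this order around $x$, then the short cycle $(x,u_1,z,u_3)$ would separate $u_2$ and $u_4$.

For $u\in U$, let $L(u)$ be the set of vertices of $U\setminus\{u\}$ that belong to $R(u)$ or have at least two neighbors in $R(u)$. Then
\[
|L(u)|\leq 69+3\binom{69}{2}=7107.
\]
Say that $u,u'\in U$ are \emph{in conflict} if $u'\in L(u)$ or $u\in L(u')$. Among any $m$ vertices of $U$ there are at most $7107m$ conflicts, so one of them is in conflict with at most $14214$ of the others. Hence a greedy coloring partitions $U$ into at most $c$ conflict-free sets. It remains to prove the following.

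\begin{lemma}
Every conflict-free set $S\subseteq U$ is free.
\end{lemma}

\begin{proof}
Since no vertex of $S$ belongs to $R(s)$ for any $s\in S$, we have:
\begin{itemize}
\item[$(*)$] on a path of length at most three between two distinct vertices of $S$, the smallest vertex is an internal one.
\end{itemize}
In particular, $S$ is independent. By Theorem~\ref{th:criterion}, it suffices to rule out a cycle $C$ that separates $S$ and has at most three vertices not in $S$. Such a cycle has length at least five, as $U$ is cohesive. By the independence of $S$, only two cases are possible.

\emph{Case 1:} $C=(s,x,s',y,z)$, with $s,s'\in S$. By $(*)$ applied to the path $(s,x,s')$, we have $x\in R(s)\cap R(s')$. Again by $(*)$, the smallest vertex of $(s',y,z,s)$ is $y$ or $z$; by symmetry, let it be $z$. Then $z\in R(s')$. Thus $s$ has two neighbors $x$ and $z$ in $R(s')$, and $s\in L(s')$, a contradiction.

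\emph{Case 2:} $C=(s,x,s',y,s'',z)$, with $s,s',s''\in S$. By $(*)$, vertex $y$ is smaller than $s'$ and $s''$, and $z$ is smaller than $s''$ and $s$. By symmetry, let $z<y$. Then $z$ is the smallest vertex of $(s',y,s'',z)$. Thus $s''$ has two neighbors $y$ and $z$ in $R(s')$, and $s''\in L(s')$, a contradiction.
\end{proof}

Theorem~\ref{th:partition} is now established. It applies with $U=V(G)$ whenever $G$ has no separating short cycle, which gives the following.

\begin{corollary}\label{co:classes}
The vertex set of a $5$-connected planar graph, or of a planar graph of girth at least five, can be partitioned into at most $c$ free sets.
\end{corollary}

The same holds for triconnected cubic planar graphs. In such a graph a separating cycle sends at least three edges into each of its sides, so its length is at least six.

\section{Planar Graphs whose Short Cycles are Unbalanced}\label{se:core}

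A typical planar graph has many separating short cycles. We now show that they do little harm as long as they cut off few vertices.

\begin{theorem}\label{th:unbalanced}
Let $G$ be a plane graph and let $W\subseteq V(G)$. If every short cycle has a side containing at most $k$ vertices of $W$, then $G$ has a free set of size at least $\frac{|W|}{c(2k+1)}$.
\end{theorem}

The following construction applies to any plane graph $G$ and any $W\subseteq V(G)$. For each short cycle of $G$, call \emph{light} the side that contains fewer vertices of $W$, breaking ties arbitrarily. Start with $U=V(G)$. As long as the induced subgraph $G[U]$ has a short cycle that separates $U$, delete from $U$ all the vertices on the light side of that cycle. The final set $U$ is the \emph{core}. A \emph{pocket} is a face of the final graph $G[U]$ that contains a vertex of $G$.

\begin{lemma}\label{le:pockets}
Each pocket is a side of a short cycle of $G[U]$, and is contained in the light side of a short cycle of $G$. There are at most $2|U|$ pockets.
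\end{lemma}

\begin{proof}
We show that the first statement holds at every step, for all the faces of $G[U]$ that contain a deleted vertex. When the light side of a cycle $C$ is emptied, the faces on the other side of $C$ do not change. The light side becomes a single face, unless $C$ has length four and has a chord on that side, in which case it becomes two triangular faces. Either way, the statement is preserved. The bound on the number of pockets follows from Euler's formula.
\end{proof}

No short cycle of $G[U]$ separates $U$. We need the same for the cycles of $G$ that enter the pockets.

\begin{lemma}\label{le:core}
If $|U|\geq 6$, then $U$ is cohesive in $G$. In any case, $G$ has a free set of size at least $|U|/c$.
\end{lemma}

\begin{proof}
Let $|U|\geq 6$, and suppose that some short cycle of $G$ separates $U$. Choose such a cycle $C$ with the fewest vertices not in $U$. Then $C$ has a vertex in some pocket $f$. Let $F$ be the short cycle bounding $f$.

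If at most one vertex of $C$ were outside $f$, then $C$ would lie in $f\cup F$. One side of $C$ would then be contained in $f$ and would have no vertex of $U$, which is impossible. Hence $C$ is the union of two paths $P$ and $Q$ between distinct vertices $p,q\in V(F)$, where $P$ has length at least two and has all its internal vertices in $f$. Thus $Q$ has length at most two.

Next we choose two vertices $u,w\in U$ separated by $C$, and a path $P'\subset F$ from $p$ to $q$ of length at most two that avoids $u$ and $w$. If $pq$ is an edge of $F$, let $P'=pq$ and take any separated pair. Otherwise $F=(p,x,q,x')$. At most three vertices of $U$ lie on $C$, so at least three do not, and $C$ separates at least two different pairs of them. Choose a pair $\{u,w\}\neq\{x,x'\}$. Then one of $(p,x,q)$ and $(p,x',q)$ can serve as $P'$.

The cycle $P\cup P'$ avoids $u$ and $w$ and has a side contained in $f$, so it does not separate them. Therefore a curve from $u$ to $w$ in general position crosses $P\cup P'$ an even number of times, while it crosses $C$ an odd number of times. It thus crosses the symmetric difference $C'$ of these two cycles an odd number of times. The graph $C'$ is contained in $Q\cup P'$, so it has at most four edges, and all its degrees are even. Hence $C'$ is a short cycle separating $u$ and $w$. It has fewer vertices not in $U$ than $C$ has, a contradiction.

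The second statement follows from Theorem~\ref{th:partition} if $|U|\geq 6$, and by taking a single vertex otherwise.
\end{proof}

Under the hypothesis of Theorem~\ref{th:unbalanced}, each pocket contains at most $k$ vertices of $W$, and Lemma~\ref{le:pockets} gives $|W|\leq |U|+2|U|k$. Together with Lemma~\ref{le:core}, this proves the theorem.

As an illustration, a planar graph of treewidth $t$ has a $g\times g$ grid minor with $g\in\Omega(t)$~\cite{rst}. Let $W$ have one vertex in each branch set. A short cycle meets at most four branch sets. If $g\geq 5$, the rows and columns that it avoids form a connected graph containing all but at most $16$ vertices of $W$. So Theorem~\ref{th:unbalanced} applies with $k=16$ and gives the $\Omega(t^2)$ bound of~\cite{ddfmr}.

\section{Random Planar Graphs}

We come to the main theorem. A \emph{random planar graph} is chosen uniformly among the planar graphs with vertex set $\{1,\dots,n\}$; a \emph{random triangulation} is defined likewise. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$.

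\begin{theorem}\label{th:random}
There is a constant $\alpha>0$ such that, with high probability, a random planar graph has a free set of size at least $\alpha n$. The same is true for a random triangulation.
\end{theorem}

By Lemma~\ref{le:core}, it is enough to show that the core has linear size. Giant biconnected and triconnected components are known to exist in random maps and random planar graphs~\cite{bfss,gnr}. We establish the analogous fact for the core by direct counting.

Let $\mathcal G$ be either the class of planar graphs or the class of triangulations, and let $g_n$ be the number of its members on a given set of $n$ vertices. There are constants $a,b>0$ and $\gamma>1$ such that
\begin{equation}\label{eq:count}
a\,n^{-7/2}\gamma^n\,n!\;\leq\; g_n\;\leq\; b\,n^{-7/2}\gamma^n\,n!\qquad\text{for all } n\geq 4.
\end{equation}
For planar graphs this is due to Gim\'enez and Noy~\cite{gn}. For triangulations, Tutte~\cite{tutte62} showed that the number $\psi_n$ of rooted unlabeled plane triangulations with $n$ vertices is $\Theta(n^{-5/2}(256/27)^n)$. Each labeled triangulation has $4(3n-6)$ rooted embeddings, so $g_n=\psi_n\,n!/(4(3n-6))$, and~\eqref{eq:count} follows.

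For each $G\in\mathcal G$, fix a drawing and one outcome of the construction in Section~\ref{se:core} with $W=V(G)$. The \emph{size} of a pocket is the number of vertices in it. By Lemma~\ref{le:pockets}, this is at most $n/2$.

\begin{lemma}\label{le:count}
There are constants $c_1$ and $c_2$, depending only on $\mathcal G$, with the following property. Let $k_1,\dots,k_r$ be positive integers with sum $s\leq n/2$. In a random $n$-vertex member of $\mathcal G$, the expected number of sequences $(f_1,\dots,f_r)$ of distinct pockets in which each $f_i$ has size $k_i$ is at most
\[
c_1\prod_{i=1}^r\bigl(c_2\,n\,k_i^{-5/2}\bigr).
\]
\end{lemma}

\begin{proof}
Consider a graph $G\in\mathcal G$ with such a sequence. Let $A_i$ be the set of vertices in $f_i$ and let $F_i$ be the short cycle bounding $f_i$. The sets $A_i$ are pairwise disjoint and avoid all the cycles $F_j$. Take $r$ new vertices $z_1,\dots,z_r$ and define the following graphs.
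\begin{itemize}
\item The graph $G_0$ is obtained from $G$ by replacing each $A_i$ with the vertex $z_i$, joined to all the vertices of $F_i$.
\item For $i=1,\dots,r$, the graph $G_i$ consists of the part of $G$ drawn in $f_i\cup F_i$ and of the vertex $z_i$, joined to all the vertices of $F_i$.
\end{itemize}
These graphs are planar: draw $z_i$ inside $f_i$ in $G_0$, and on the other side of $F_i$ in $G_i$. If $G$ is a triangulation, then so are they. Further, $G$ is obtained from their union by deleting $z_1,\dots,z_r$. Hence the tuple $(A_1,\dots,A_r,G_0,\dots,G_r)$ determines $G$ and the sequence of pockets, and it suffices to count these tuples.

The sets $A_i$ can be chosen in $n!/((n-s)!\prod_i k_i!)$ ways. Given them, the vertex set of $G_0$ is known. Since $r\leq s\leq n/2$, inequality~\eqref{eq:count} bounds the number of choices for $G_0$ by
\[
g_{n-s+r}\leq b\,(n/2)^{-7/2}\,\gamma^{n-s+r}\,(n-s)!\;n^r .
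\]
Given $A_i$ and $G_0$, we know the vertex set of $G_i$ and the neighborhood of $z_i$ in $G_i$. Write $k=k_i$, and let $\ell\in\{3,4\}$ be the size of that neighborhood. By symmetry, each of the $\binom{k+\ell}{\ell}$ possible neighborhoods of size $\ell$ occurs in equally many members of $\mathcal G$ on this vertex set. So the number of choices for $G_i$ is at most
\[
\frac{g_{k+\ell+1}}{\binom{k+\ell}{\ell}}
\leq b\,\gamma^{k+\ell+1}\,\ell!\,k!\,(k+\ell+1)^{-5/2}
\leq 24\,b\,\gamma^{k+5}\,k!\,k^{-5/2}.
\]
The product of all these bounds is
\[
2^{7/2}\,b\,n^{-7/2}\gamma^n\,n!\,\prod_{i=1}^r\bigl(24\,b\,\gamma^6\,n\,k_i^{-5/2}\bigr).
\]
Dividing by $g_n$ proves the lemma with $c_1=2^{7/2}b/a$ and $c_2=24b\gamma^6$.
\end{proof}

We will use the inequality $\sum_{k>m}k^{-3/2}\leq 2/\sqrt m$. Fix an integer $K$ such that $2c_2/\sqrt K\leq 1/16$, and let $m=\lfloor\sqrt n\rfloor$, where $n$ is large. A pocket is \emph{small} if its size is at most $K$, \emph{large} if its size exceeds $m$, and \emph{medium} otherwise.

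By Lemma~\ref{le:count} with $r=1$, the expected number of vertices in large pockets is at most $2c_1c_2n/\sqrt m$, which is $o(n)$. By Markov's inequality, with high probability fewer than $n/4$ vertices are in large pockets.

For the medium pockets, let $r=\lfloor\sqrt n/8\rfloor$, so that $rm\leq n/8$. Let $Y$ be the number of sequences of $r$ vertices that lie in $r$ distinct medium pockets. By Lemma~\ref{le:count},
\[
\mathbb E[Y]\leq c_1\Bigl(c_2\,n\sum_{K<k\leq m}k^{-3/2}\Bigr)^r\leq c_1\,(n/16)^r .
\]
Suppose that at least $n/4$ vertices are in medium pockets. When such a sequence is built one vertex at a time, there are at least $n/4-rm\geq n/8$ choices at each step, so $Y\geq (n/8)^r$. By Markov's inequality, this has probability at most $c_12^{-r}$, which tends to zero.

Thus, with high probability, at least $n/2$ vertices are in the core $U$ or in small pockets. By Lemma~\ref{le:pockets}, this implies $|U|+2|U|K\geq n/2$. Lemma~\ref{le:core} now yields Theorem~\ref{th:random} with $\alpha=1/(2c(2K+1))$.

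\section{Consequences for Related Graph Drawing Problems}

We collect here what our theorems give for the problems mentioned in the introduction. A set of vertices is \emph{column planar} if it can be assigned $x$-coordinates so that, for every assignment of $y$-coordinates, the resulting placement extends to a planar straight-line drawing. To \emph{untangle} a straight-line drawing is to move some of its vertices so that it becomes planar.

\begin{corollary}\label{co:apps}
There is a constant $\beta>0$ such that the following holds. Let $G$ be an $n$-vertex plane graph with no separating short cycle. Then:
\begin{enumerate}
\item[(a)] for every set $P$ of at most $\beta n$ points, $G$ has a planar straight-line drawing with a vertex at each point of $P$;
\item[(b)] $G$ has a column planar set of size at least $\beta n$; and
\item[(c)] every straight-line drawing of $G$ can be untangled while at least $\sqrt{\beta n}$ vertices stay fixed.
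\end{enumerate}
With high probability, (a)--(c) also hold for a random planar graph and for a random triangulation.
\end{corollary}

\begin{proof}
By Theorems~\ref{th:partition} and~\ref{th:random}, there is a free set $S$ of size at least $\beta n$. Statements (a) and (b) follow from the definition of a free set; for (a), first rotate the axes so that the points have distinct $x$-coordinates. For (c) we argue as in~\cite{bose,rv}. After a rotation, the vertices have distinct $x$-coordinates in the given drawing. By the Erd\H{o}s--Szekeres theorem, the ordering of $S$ has a subsequence of length at least $\sqrt{|S|}$ along which the $x$-coordinates are monotone. This subsequence and its reversal are free, so its vertices can stay fixed.
\end{proof}

A \emph{partial simultaneous geometric embedding} of two planar graphs on the same vertex set is a pair of planar straight-line drawings, one for each graph. Its \emph{size} is the number of vertices that have the same position in both drawings~\cite{evans}. Here it matters that Theorem~\ref{th:partition} provides a partition rather than one large set.

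\begin{corollary}
Any two plane graphs on the same $n$ vertices, neither of which has a separating short cycle, have a partial simultaneous geometric embedding of size at least $n/c^2$. With high probability, two independent random planar graphs have one of size at least $\alpha^2n/2$.
\end{corollary}

\begin{proof}
Suppose that $S$ is free in both graphs. Following~\cite{evans,utility}, place each $v\in S$ at the point $(i,j)$, where $i$ and $j$ are the ranks of $v$ in the two orderings of $S$. This placement extends to a drawing of the first graph and, exchanging the axes, to a drawing of the second one.

For the first statement, the common refinement of the two partitions given by Theorem~\ref{th:partition} has a class of size at least $n/c^2$. For the second one, with high probability both graphs have a free set of size $\lceil\alpha n\rceil$. Condition on this, and choose one such set uniformly at random in each graph. By symmetry under relabeling, these are independent uniform subsets of $\{1,\dots,n\}$ of that size. The size of their intersection is hypergeometric, with mean at least $\alpha^2n$ and variance $O(n)$, and Chebyshev's inequality completes the proof.
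\end{proof}

\section{Conclusions}

We showed that a planar graph has linearly many collinear vertices unless its short cycles separate it substantially, and that such separations do not prevent a linear bound in almost all planar graphs. The graphs with small collinear sets in~\cite{rv} are built by nesting separating triangles, and Theorem~\ref{th:unbalanced} shows that short cycles with many vertices on both sides are unavoidable in any such construction. When these cycles are deeply nested the core may have constant size, and then our method gives no useful bound.

The constant in Theorem~\ref{th:partition} comes from a general bound on weak coloring numbers and is surely much too large. What is the least number of free sets needed to cover a $5$-connected planar graph? For girth at least seven, three sets are enough, by Corollary~\ref{co:prescribed} and because these graphs are $3$-colorable.

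Finally, it is natural to ask whether the size of a largest free set of a random planar graph, divided by $n$, converges in probability, and whether Theorem~\ref{th:random} holds for unlabeled planar graphs.

\end{document}
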